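\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}

\def\Cal#1{{\mathcal#1}}
\def\D{{\mathbb D}}
\def\Ga{\Gamma}
\newcommand{\inv}{^{-1}}

\begin{document}

\title[Weak relative hyperbolicity and the Deligne complex]
{Weak relative hyperbolicity and the Deligne complex: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{relative hyperbolicity, Artin group, Deligne complex}
\subjclass[2020]{20F36, 20F65}

\begin{abstract}
Charney and Crisp proved that Gromov hyperbolicity of the Deligne complex of an
Artin group is equivalent to weak hyperbolicity of the group relative to its
finite type standard parabolic subgroups. We give a short proof directly from
the definitions. A path in the Deligne complex spells a word in these subgroups,
and a Lebesgue number for the fundamental chamber shows how to bracket the word
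so that the number of brackets is bounded linearly by the length of the path.
In a separate section we give a short proof of the relative Milnor--\v Svarc
Lemma on which the original argument was based.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Consider a group $G$ with a finite generating set $S$ and a finite family of
subgroups $\Cal H$. To form the \emph{coned-off Cayley graph} $\Ga_{S,\Cal H}$,
start with the Cayley graph and, for every left coset of every member of
$\Cal H$, add a new vertex joined to each element of the coset by an edge of
length $\frac12$. One calls $G$ \emph{weakly hyperbolic relative to $\Cal H$}
when this graph is Gromov hyperbolic. The notion is due to B.~Farb \cite{Farb},
and the choice of $S$ does not affect it.

For Artin groups the natural family to cone off is that of the finite type
standard parabolic subgroups. I.~Kapovich and P.~Schupp \cite{KS} established
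weak relative hyperbolicity when every relator index is at least $7$.
R.~Charney and J.~Crisp then reduced the question, for all Artin groups, to one
about the Deligne complex of \cite{CD}. The purpose of this note is to give a
simpler proof of their main theorem.

\begin{thm}[{\cite[Theorem 1.1]{CC}}]\label{Thm:main}
Let $G$ be an Artin group and $\Cal H$ its family of finite type standard
parabolic subgroups. Give the Deligne complex $\D$ any equivariant piecewise
Euclidean or piecewise hyperbolic metric. Then $\D$ is Gromov hyperbolic if and
only if $G$ is weakly hyperbolic relative to $\Cal H$.
\end{thm}

Any comparison of $\D$ with the coned-off Cayley graph has one difficulty to
overcome. The complex is not locally finite, and a very short path may pass
through arbitrarily many chambers. Charney and Crisp deal with this by a general
relative Milnor--\v Svarc Lemma \cite[Theorem 5.1]{CC}. Its proof uses three
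compactness arguments and the construction of a relative generating set. To
apply it, one must also check that the orbits in $\D$ are discrete and identify
the maximal isotropy subgroups.

Two other routes are available, and in each the difficulty reappears elsewhere.
T.~Fukaya, E.~Mart\'inez-Pedroza and T.~Matsuka
\cite[Proposition 2.8]{FMM} have a relative Milnor--\v Svarc Lemma with a short
proof. However, it assumes that the elements moving a base point a bounded
distance have bounded relative word length, which is the point at issue here.
Alternatively, one can compare the coned-off graph with the $1$-skeleton of
$\D$; see \cite[Theorem 3.2]{BCMR} for an argument of this kind for a related
complex. One then needs the fact, recalled in \cite[Section 2]{CC}, that $\D$ is
quasi-isometric to its $1$-skeleton. This belongs to the theory of complexes
with finitely many shapes \cite[Chapter I.7]{BH}, and it requires control of
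exactly the same short paths.

The proof in Section \ref{Sect:Artin} needs none of these results. We leave the
path as it is and look at its image in the fundamental chamber $K$, which is a
finite complex. While the image stays in the open star of one vertex, all the
changes of chamber belong to one finite type parabolic subgroup. However many
of them there are, their product is a single step in the coned-off graph.
Apart from Lebesgue's covering lemma, the only theorem we quote is the one common
to all the approaches above: \emph{a length space which is quasi-isometric to a
Gromov hyperbolic length space is Gromov hyperbolic} (see
\cite[Section 3]{Vai}, or \cite[Theorem III.H.1.9]{BH} for geodesic spaces).

The ingredients are classical, and only their arrangement is offered as new.
Cutting a path into short pieces is the idea of the usual Milnor--\v Svarc Lemma
(see \cite[Section 3.2]{ABO} for infinite generating sets). Choosing the pieces
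by a Lebesgue number is familiar from the proof of van Kampen's theorem. The
passage from a coned-off graph to a relative word metric is also standard
\cite{Osin}.

Section \ref{Sect:RMS} is not needed for Theorem \ref{Thm:main}. It contains a
short proof of the general lemma of Charney and Crisp, and points out a
hypothesis which has to be added to its statement.

\section{Artin groups and the Deligne complex}\label{Sect:Artin}

Let $\Delta$ be a finite simplicial graph with vertex set $S$, each edge
$\{s,t\}$ being labelled by an integer $m_{st}\geq 2$. The \emph{Artin group}
$G$ has generating set $S$ and, for each edge, a relation
$sts\cdots=tst\cdots$ with $m_{st}$ letters on either side. Its quotient by the
relations $s^2=1$ is the \emph{Coxeter group} $W$. Let $\Cal V_f$ be the set of
those $T\subseteq S$ which generate a finite subgroup of $W$. It contains the
empty set and every singleton. The \emph{finite type standard parabolic
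subgroups} of $G$ are the groups $G_T=\langle T\rangle$ with $T\in\Cal V_f$, and
we write $\Cal H$ for this family.

Let $K$ be the finite simplicial complex whose vertices are the elements of
$\Cal V_f$ and whose simplices are the chains under inclusion. For $x\in K$, let
$T(x)$ be the smallest vertex of the simplex containing $x$ in its interior. The
\emph{open star} of a vertex $T$ is the union of the interiors of the simplices
having $T$ as a vertex. Thus
\begin{equation}\label{star}
T(x)\subseteq T\quad\text{for every $x$ in the open star of $T$.}
\end{equation}

The \emph{Deligne complex} $\D$ is the quotient of $G\times K$ in which, writing
$gx$ for the class of $(g,x)$,
\begin{equation}\label{glue}
gx=hy\quad\Longleftrightarrow\quad x=y\ \text{ and }\ g\inv h\in G_{T(x)}.
\end{equation}
This is the usual complex of chains of cosets $gG_T$, presented as a union of
\emph{chambers} $gK$ (see \cite{CD} and \cite[Chapter II.12]{BH}). Our base point
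$o$ is the vertex $\emptyset$ of $K=1K$.

As in \cite{CC}, the metric on $\D$ is induced by an arbitrary piecewise
Euclidean or piecewise hyperbolic length metric $d_K$ on $K$. We recall what this
means. A \emph{string} from $p$ to $q$ consists of points $x_0,\dots,x_n\in K$ and
elements $g_1,\dots,g_n\in G$ such that
\[
p=g_1x_0,\qquad g_ix_i=g_{i+1}x_i\quad(0<i<n),\qquad q=g_nx_n.
\]
Its $i$th step crosses the chamber $g_iK$ from $g_ix_{i-1}$ to $g_ix_i$, and its
\emph{length} is $\sum_i d_K(x_{i-1},x_i)$. The infimum $d(p,q)$ of these lengths
is the induced $G$-invariant length metric on $\D$. (Requiring each step to lie
in a single cell gives the same infimum, since $d_K$ is itself an infimum over
such steps.)

We can now prove Theorem \ref{Thm:main}, in the following form.

\begin{thm}\label{main}
The graph $\Ga=\Ga_{S,\Cal H}$ is quasi-isometric to $(\D,d)$. Consequently $G$ is
weakly hyperbolic relative to $\Cal H$ if and only if $\D$ is Gromov hyperbolic.
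\end{thm}

\begin{proof}
Let $|g|$ be the least number of factors needed to write $g$ as a product of
elements of $\bigcup\Cal H$. Since $S\subseteq\bigcup\Cal H$, the distance in
$\Ga$ between $g,h\in G$ is $|g\inv h|$. Every point of $\Ga$ is within $\frac12$
of $G$, and every point of $\D$ is within $\delta=\operatorname{diam}K$ of the
orbit $Go$. So it suffices to find $\epsilon>0$ such that
\begin{equation}\label{qi}
\epsilon\,(|g|-1)\ \leq\ d(o,go)\ \leq\ 2\delta\,|g|
\qquad\text{for all } g\in G.
\end{equation}
If $h\in G_T$, then the chambers $K$ and $hK$ share the vertex $T$, so
$d(o,ho)\leq 2\delta$. This gives the upper bound.

For the lower bound, let $\epsilon$ be a Lebesgue number for the cover of the
compact space $K$ by the open stars of its vertices. That is, every subset of
diameter at most $\epsilon$ lies in one such star. Take any string from $o$ to
$go$, of length $\ell$ say. As $T(o)=\emptyset$, rule \eqref{glue} gives $g_1=1$,
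$g_n=g$ and
\[
g=h_1h_2\cdots h_{n-1},\qquad\text{where } h_i=g_i\inv g_{i+1}\in G_{T(x_i)}.
\]
Let $t_i\in[0,\ell]$ be the length of the first $i$ steps, and bracket together
the consecutive factors $h_i$ for which $\lfloor t_i/\epsilon\rfloor$ has the
same value. There are at most $\ell/\epsilon+1$ brackets. For $h_i$ and $h_j$ in
the same bracket we have $d_K(x_i,x_j)\leq|t_i-t_j|<\epsilon$. The points $x_i$ of
a bracket therefore lie in the open star of a single vertex $T$, and by
\eqref{star} the product of that bracket lies in $G_T$. Hence
$|g|\leq\ell/\epsilon+1$. Taking the infimum over all strings proves \eqref{qi}.
\end{proof}

The proof applies word for word to any length metric on $K$ which induces the
usual topology. It is also unchanged if $\Cal H$ is replaced by its maximal
members, since these have the same union.

\section{The relative Milnor--\v Svarc Lemma}\label{Sect:RMS}

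Suppose that a group $G$ acts by isometries on a metric space $X$. The action is
\emph{co-compact} if the translates of some compact set cover $X$. Following
\cite{CC}, we call it \emph{discontinuous} if its orbits are discrete, and we call
a subgroup an \emph{isotropy subgroup} if it fixes a point.

The theorem below is \cite[Theorem 5.1]{CC}, except for the way in which
$\Cal H$ is specified. Part (1) is the first compactness argument given there,
phrased with a finite cover. In part (2) we merge the other two arguments into
one, which removes the need to construct a relative generating set.

\begin{thm}\label{Thm:RMS}
Let $G$ be a group with a finite generating set $S$, acting on a length space $X$
by isometries, co-compactly and discontinuously.
\begin{itemize}
\item[(1)] There is a finite family $\Cal H$ of isotropy subgroups such that every
point stabilizer is conjugate into a member of $\Cal H$.
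\item[(2)] For every such family, $\Ga_{S,\Cal H}$ is quasi-isometric to $X$.
\end{itemize}
\end{thm}

\begin{proof}
Let $C$ be a compact set whose translates cover $X$. Since the action is isometric
and discontinuous, for each $x$ there is $r_x>0$ such that distinct points of $Gx$
are at least $r_x$ apart.

(1) If $d(x,y)<r_x/2$ and $gy=y$, then $d(x,gx)\leq 2d(x,y)<r_x$, so $gx=x$. Cover
$C$ by finitely many open balls $B(x,r_x/2)$, and take the stabilizers of their
centres.

(2) Fix $o\in C$, and let $|g|$ be the distance from $1$ to $g$ in
$\Ga_{S,\Cal H}$. The elements of $S\cup\bigcup\Cal H$ move $o$ by at most some
constant $M$, so $d(o,go)\leq M|g|$. Also, $|\cdot|$ is bounded on each coset of a
point stabilizer, because $|baha\inv|\leq|b|+2|a|+1$ for $a,b\in G$ and
$h\in\bigcup\Cal H$.

We claim that there is an integer $N\geq1$ such that $|g|\leq N$ whenever
$d(gx,y)\leq 1/N$ for some $x,y\in C$. If not, there are $g_n\in G$ and
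$x_n,y_n\in C$ with $|g_n|\to\infty$ and $d(g_nx_n,y_n)\to0$. After passing to a
subsequence, $x_n\to x$ and $y_n\to y$, whence $g_nx\to y$. Distinct points of $Gx$
are at least $r_x$ apart, so $g_nx$ is eventually constant. The $g_n$ then
eventually lie in one coset of the stabilizer of $x$, contradicting
$|g_n|\to\infty$.

Now join $o$ to $go$ by a path of length at most $L=d(o,go)+1$, and cut it into
$m=\lceil NL\rceil$ arcs of length at most $1/N$. The successive division points
lie in translates $g_0C,\dots,g_mC$, where we may take $g_0=1$ and $g_m=g$. By the
claim $|g_{i-1}\inv g_i|\leq N$ for each $i$, so
\[
|g|\ \leq\ Nm\ \leq\ N^2\,(d(o,go)+1)+N.
\]
As $G$ is coarsely dense in $\Ga_{S,\Cal H}$ and $Go$ is coarsely dense in $X$,
the two spaces are quasi-isometric.
\end{proof}

\subsection{Maximal isotropy subgroups}
In \cite[Theorem 5.1]{CC}, the family $\Cal H$ consists of representatives of the
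conjugacy classes of maximal isotropy subgroups. By (1), each maximal isotropy
subgroup is conjugate into, and hence conjugate to, one of finitely many isotropy
subgroups. So this family is finite. Provided that every isotropy subgroup lies
in a maximal one, (2) applies to it and we recover the statement of \cite{CC}.

This proviso is used tacitly in \cite{CC} and cannot be dropped. The group
$\langle a,t\mid tat\inv=a^2\rangle$ acts co-compactly and discontinuously on its
Bass--Serre tree. Every point stabilizer is conjugate to $\langle a\rangle$, which
is properly contained in $t\inv\langle a\rangle t$, so no isotropy subgroup is
maximal. The resulting family $\Cal H$ is empty, and $\Ga_{S,\Cal H}$ is the
ordinary Cayley graph. It is not quasi-isometric to a tree, because the group is
not hyperbolic. The question does not arise in the proof of Theorem \ref{main}.

\end{document}
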